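\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\title{Surface states and total time delay at weak coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theo}{Theorem}
\newtheorem{proposi}{Proposition}

\newcommand{\RM}{{\mathbb R}}
\newcommand{\TM}{{\mathbb T}}
\newcommand{\ZM}{{\mathbb Z}}
\newcommand{\Ee}{{\cal E}}
\newcommand{\Nn}{{\cal N}}
\newcommand{\Tt}{{\cal T}}
\newcommand{\EE}{{\bf E}}
\newcommand{\one}{{\bf 1}}
\newcommand{\Tr}{\mbox{\rm Tr}}
\newcommand{\Psur}{P_{\mbox{\rm\tiny sur}}}
\newcommand{\So}{\overset{\;\circ}{S}}

\begin{document}

\maketitle

\begin{abstract}
A short proof is given of the Levinson theorem of Schulz-Baldes for lattice electrons scattered by a weak covariant surface perturbation. Under the hypothesis of that theorem both sides of the identity vanish. The wave operators are unitary by Kato's smoothness argument, and the on-shell scattering matrix cannot wind because it is the Cayley transform of a bounded self-adjoint operator. No dilation operator and no index theorem is needed. The time delay integral is also shown to converge, and an example shows that the underlying bound on the free resolvent cannot be dropped.
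\\
\\
MSC 2020: 81U99, 47A40 \hspace{1cm} Keywords: surface scattering, Levinson theorem
\end{abstract}

\section{Main result and discussion}
\label{sec-intro}

Let $d=d_1+d_2$ with $d_1,d_2\geq 1$, and let $H_0$ be the operator on $\ell^2(\ZM^d)$ which after Fourier transform multiplies by a real analytic function $\Ee:\TM^{d_1}\times\TM^{d_2}\to\RM$ with range $[E_-,E_+]$. Write $\Pi:\ell^2(\ZM^d)\to\ell^2(\Lambda)$ for the restriction to the surface $\Lambda=\ZM^{d_1}\times\{0\}$. The perturbed Hamiltonians are
$$
H_\omega\;=\;H_0+\Pi^*V_\omega\Pi\;,
$$
where $(V_\omega)_{\omega\in\Omega}$ is a measurable family of self-adjoint operators on $\ell^2(\Lambda)$, indexed by a probability space with a measure preserving action $T$ of $\ZM^{d_1}$. The family is covariant, that is $V_{T^n\omega}=U_nV_\omega U_n^*$ for the translations $U_n$ along $\Lambda$. With $\omega$ suppressed, the wave operators, the scattering operator and the projection on the surface states are
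$$
W_\pm=\mathop{\mbox{\rm s-lim}}_{t\to\pm\infty}e^{\imath tH}e^{-\imath tH_0}\;,
\qquad
S=W_+^*W_-\;,
\qquad
\Psur=\one-W_\pm W_\pm^*\;.
$$
These objects were studied by Jak\v{s}i\'c and Last \cite{JL1,JL2}. For covariant families on $\ell^2(\Lambda)$ and on $\ell^2(\ZM^d)$ respectively, the traces per unit surface are $\Tt_1(O)=\EE\,\langle 0|O_\omega|0\rangle$ and $\Tt_1\Tr_2(O)=\EE\sum_{n_2}\langle 0,n_2|O_\omega|0,n_2\rangle$. The size of the perturbation is measured against the restricted free resolvent:
$$
G(z)\;=\;\Pi\,(z-H_0)^{-1}\,\Pi^*\;,
\qquad
M\;=\;\sup_{\Im m\,z>0}\|G(z)\|\;.
$$

\begin{theo}
\label{theo-main}
Suppose that $\|V_\omega\|\leq C_0$ for all $\omega$, where $C_0>0$ is any constant with $C_0M<1$. Then $S$ and $\Psur$ are covariant families, the on-shell scattering matrices $\So_E$ in the energy and interaction {\rm (EI)} representation are covariant families of unitaries on $\ell^2(\Lambda)$, and
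\begin{equation}
\label{eq-main}
\Tt_1\Tr_2(\Psur)\;=\;-\,\frac{1}{2\pi\imath}\int_{E_-}^{E_+}dE\;
\Tt_1\bigl((\So_E)^*\,\partial_E\So_E\bigr)\;.
\end{equation}
The derivative exists for almost all $E$ in the trace norm of $\Tt_1$, the integral converges absolutely, and both sides are equal to $0$.
\end{theo}

Apart from its last sentence, this is Theorem~1 of Schulz-Baldes \cite{SB}. The constant $C_0$ is determined there by the bound on $M$ in Corollary~1, and the strict inequality $\|V\|M<1$ is the one used in Theorems~2 and~3 of that paper. (The supremum is taken there over the real axis, which makes no difference by the maximum principle.)

\vspace{.2cm}

The hypothesis $d_2\geq 3$ of \cite{SB} serves to make $M$ finite. This is deduced there by applying results of Bellissard and Schulz-Baldes \cite{BS} on Morse band functions to each of the functions $\Ee(k_1,\,\cdot\,)$. In this setting, which includes the discrete Laplacian, $M<\infty$ is proved directly in Proposition~\ref{prop-Morse}, and Sections~\ref{sec-free} to \ref{sec-covariant} give a complete and elementary proof of Theorem~\ref{theo-main}. Section~\ref{sec-degenerate} is needed only when some $\Ee(k_1,\,\cdot\,)$ is not a Morse function. It shows that the theorem still holds as long as $M<\infty$. It also exhibits an $H_0$ with $d_2=3$, satisfying the standing assumptions of \cite{SB}, for which $M=\infty$ and \eqref{eq-main} fails at arbitrarily small coupling. The finiteness of $M$ therefore has to be read as a part of the hypothesis in \cite{SB} as well.

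\vspace{.2cm}

The proof in \cite{SB} follows the topological approach of Kellendonk and Richard \cite{KR}. It uses the dilation operator of \cite{BS} to compute $W_\pm$ explicitly, places $W_\pm$ in an extension of C$^*$-algebras, evaluates an index map, and then compares two traces. All of this is replaced here by two consequences of $\|V\|M<1$. First, $\one-G(z)V$ has a uniformly bounded inverse, and this makes $W_\pm$ unitary. Second, $\one-V\,\Re e\,G(E+\imath 0)$ is invertible, and this keeps the spectrum of $\So_E$ away from $-1$. The vanishing of the two sides is not noted in \cite{SB}. It does not conflict with the band of surface states found in Section~2 of that paper, where $d_2=2$ and $M=\infty$. The present argument says nothing about such cases or about strong coupling.

\vspace{.2cm}

The ingredients are classical. The first step is Kato's argument for small smooth perturbations \cite{Kat}, which Iorio and O'Carroll \cite{IO} applied to weak $N$-body potentials. These are also concentrated near subspaces of codimension at least three. For surface states of continuum operators in arbitrary codimension, see \cite{BM}. Formula \eqref{eq-S} below is the usual stationary formula \cite{Yaf}, the operator $K_E$ is the reaction matrix of collision theory \cite{New}, and the fact that a loop of unitaries with a global logarithm has no winding is the basis of the determinant of \cite{HS}. The EI representation is due to \cite{SB}. Proposition~\ref{prop-Morse} uses the vector field of \cite{BS} in an integration by parts familiar from Malliavin calculus. No result of \cite{SB} or \cite{BS} is used in the proof.

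\section{The unperturbed operator}
\label{sec-free}

\subsection{Boundary values of the resolvent}

All tori carry their normalized Haar measure, and $\ell^2(\ZM^d)$ and $\ell^2(\Lambda)$ are identified with $L^2(\TM^d)$ and $L^2(\TM^{d_1})$. Then $\Pi$ integrates over $k_2$, and $G(z)$ is the multiplication by
$$
g(k_1,z)\;=\;\int\frac{dk_2}{z-\Ee(k_1,k_2)}\;.
$$
In particular $M=\sup|g|$. Besides $M<\infty$, only the following regularity property of $H_0$ will be used.

\begin{itemize}
\item[(R)] For every $k_1$, the function $g(k_1,\,\cdot\,)$ extends continuously to the closed upper half-plane. If $g(k_1,E+\imath 0)=\alpha_E(k_1)-\imath\,\beta_E(k_1)^2$ with $\alpha_E$ real and $\beta_E\geq 0$, then $\alpha_E(k_1)$ and $\beta_E(k_1)$ are absolutely continuous in $E\in[E_-,E_+]$, with total variations bounded uniformly in $k_1$.
\end{itemize}

By Stieltjes inversion, $\rho(k_1,E)=\pi^{-1}\beta_E(k_1)^2$ is then the density of the image of $dk_2$ under $\Ee(k_1,\,\cdot\,)$. By continuity,
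\begin{equation}
\label{eq-edges}
\beta_E\;=\;0\qquad\mbox{for }E\notin(E_-,E_+)\;.
\end{equation}
As multiplication operators on $\ell^2(\Lambda)$, both $\alpha_E$ and $\beta_E^2$ have norm at most $M$.

\begin{proposi}
\label{prop-Morse}
Let $d_2\geq 3$ and let $\Ee(k_1,\,\cdot\,)$ be a Morse function for every $k_1$. Then $M<\infty$ and {\rm (R)} holds.
\end{proposi}

\noindent{\bf Proof.} The variable $k_1$ is suppressed, and all constants are independent of it. Let $\nabla$ be the gradient in $k_2$, and set $r=|\nabla\Ee|$ and $p=\frac{d_2+2}{4}$, so that $2<2p<d_2$. Near each zero of $r$, the map $(k_1,k_2)\mapsto(k_1,\nabla\Ee)$ is a diffeomorphism. By compactness of $\TM^d$ it follows that $\int dk_2\,r^{-2p}\leq C$.

As $r>0$ almost everywhere, the image of $dk_2$ under $\Ee$ has a density $\rho$. The vector field $X=r^{-2}\,\nabla\Ee$ satisfies $X\cdot\nabla\Ee=1$ and $|\mbox{div}X|\leq Cr^{-2}$. For a test function $f$,
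$$
\int dE\;f'\rho\;=\;\int dk_2\;X\cdot\nabla(f\circ\Ee)\;=\;-\int dk_2\;f(\Ee)\,\mbox{div}X\;,
$$
because spheres of radius $\delta$ around the critical points contribute only $O(\delta^{d_2-2})$. Hence $\rho$ is absolutely continuous on $\RM$, and $\rho'$ is the density of the image of $\mbox{div}X\,dk_2$. For every Borel function $w\geq 0$ this gives
\begin{equation}
\label{eq-weight}
\int dE\;w\,|\rho'|\;\leq\;C\int dk_2\;w(\Ee)\,r^{-2}\;.
\end{equation}
The choice $w=1$ shows $\rho\leq C$. By H\"older's inequality, the r.h.s. is then at most $C\|w\|_{L^q(\RM)}$ with $\frac1p+\frac1q=1$. Thus $\rho$ is bounded in the Sobolev space $W^{1,p}(\RM)$. The Hilbert transform is bounded on $L^p$ (M.~Riesz) and commutes with derivatives, so $\alpha_E=\mbox{p.v.}\!\int de\,\rho(e)/(E-e)$ is bounded in $W^{1,p}(\RM)$ as well. Since $g$ is the Poisson integral of the bounded continuous function $\alpha-\imath\pi\rho$, all claims follow except the one on $\beta=\sqrt{\pi\rho}$.

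For this last claim, let us show that
\begin{equation}
\label{eq-lower}
\rho(\Ee(k_2))\;\geq\;c\;r(k_2)^{d_2-2}\;,\qquad c>0\;.
\end{equation}
Let $r_0=r(k_2)>0$ and $E=\Ee(k_2)$. Consider the cylinder centered at $k_2$ with axis along $\nabla\Ee(k_2)$, radius $\delta r_0$ and half-length $2\delta r_0$. For a small constant $\delta$, one has $|\nabla\Ee-\nabla\Ee(k_2)|\leq r_0/2$ on it. Then $|\Ee-E|\leq\delta r_0^2/2$ on the middle cross-section, and $\Ee$ increases along each line parallel to the axis with slope between $r_0/2$ and $2r_0$. Each such line therefore crosses the level $E$ inside the cylinder. For small $\eta$, the set $\{|\Ee-E|<\eta\}$ thus has measure at least $2c\,\eta\,r_0^{d_2-2}$, and \eqref{eq-lower} follows from the continuity of $\rho$.

Now \eqref{eq-weight} with $w=\rho^{-1/2}$ on $\{\rho>0\}$ and $w=0$ elsewhere gives
$$
\int_{\{\rho>0\}}dE\;\rho^{-\frac12}\,|\rho'|\;\leq\;C\int dk_2\;r^{-2p}\;\leq\;C\;.
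$$
Moreover $\rho'=0$ almost everywhere on $\{\rho=0\}$. By dominated convergence, the derivatives of $\sqrt{\rho+\eta}$ converge in $L^1$ as $\eta\downarrow 0$. Hence $\sqrt{\rho}$ is absolutely continuous with variation at most $C$.
\hfill$\Box$

\subsection{EI representation}

In the remainder of this section and in the next two, $M<\infty$ and (R) are assumed. Define $J:L^2(\RM,\ell^2(\Lambda))\to\ell^2(\ZM^d)$ by
$$
(Ju)(k)\;=\;\rho(k_1,\Ee(k))^{-\frac12}\;u_{\Ee(k)}(k_1)\;,\qquad k=(k_1,k_2)\;.
$$
The image of $dk$ under $k\mapsto(k_1,\Ee(k))$ is $\rho\,dk_1dE$. Hence $J$ is a partial isometry, and $J^*J$ is the multiplication by the indicator function of $\{\beta>0\}$. For $v\in\ell^2(\Lambda)$ and a bounded function $f$,
\begin{equation}
\label{eq-J}
J\bigl(f(E)\,\beta_E\,v\bigr)\;=\;\sqrt{\pi}\,f(H_0)\,\Pi^*v\;.
\end{equation}
At fixed energy, $J$ is thus the partial isometry in the polar decomposition of the map restricting $\Pi^*v$ to the level set $\{\Ee=E\}$. This is how the EI representation is defined in \cite[Section~3.3]{SB}: an operator $O$ with $O=JJ^*O=OJJ^*$ is represented by $J^*OJ$. The on-shell scattering matrices are defined by
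\begin{equation}
\label{eq-onshell}
S-\one\;=\;J\,\Bigl(\int^\oplus dE\;(\So_E-\one)\Bigr)\,J^*\;,
\end{equation}
with the convention that $\So_E$ and its adjoint act as the identity on the kernel of $\beta_E$.

\section{Scattering by a fixed surface perturbation}
\label{sec-deterministic}

Throughout this section $V=V_\omega$ is fixed and $\|V\|M<1$.

\subsection{Unitarity of the wave operators}

\begin{proposi}
\label{prop-wave}
The wave operators exist and are unitary. Furthermore, \eqref{eq-onshell} holds with
\begin{equation}
\label{eq-S}
\So_E\;=\;\one-2\imath\,\beta_E\,\bigl(\one-VG(E+\imath 0)\bigr)^{-1}V\,\beta_E\;.
\end{equation}
\end{proposi}

\noindent{\bf Proof.} For $\psi\in\ell^2(\ZM^d)$ set
$$
(L_0\psi)(t)=\Pi\,e^{-\imath tH_0}\psi\;,\qquad
(L\psi)(t)=\Pi\,e^{-\imath tH}\psi\;,\qquad
W(t)=e^{\imath tH}e^{-\imath tH_0}\;.
$$
On $L^2(\RM,\ell^2(\Lambda))$, let $\chi_s$ be the multiplication by the indicator function of $[s,\infty)$, and let $(\Phi x)(E)=(2\pi)^{-1/2}\int dt\,e^{\imath Et}x(t)$ be the Fourier transform. Taking the scalar product of \eqref{eq-J} for $f(E)=e^{\imath tE}$ with $\psi$ shows
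$$
(L_0\psi)(t)\;=\;\pi^{-\frac12}\int dE\;e^{-\imath tE}\,\beta_E\,(J^*\psi)_E\;.
$$
Therefore $L_0$ is a bounded operator into $L^2(\RM,\ell^2(\Lambda))$, and
\begin{equation}
\label{eq-L0}
\Phi L_0\;=\;\sqrt{2}\;\beta\,J^*\;.
\end{equation}

The resolvent identity gives $\Pi(z-H)^{-1}=(\one-G(z)V)^{-1}\,\Pi(z-H_0)^{-1}$. Since $\int_0^\infty dt\,e^{\imath t(z-H)}=\imath(z-H)^{-1}$ for $z=E+\imath\epsilon$ with $\epsilon>0$, this can be written as
$$
\Phi\bigl(e^{-\epsilon t}\chi_0L\psi\bigr)(E)\;=\;
\bigl(\one-G(E+\imath\epsilon)V\bigr)^{-1}\,\Phi\bigl(e^{-\epsilon t}\chi_0L_0\psi\bigr)(E)\;.
$$
The inverses are bounded by $(1-M\|V\|)^{-1}$ and converge strongly as $\epsilon\downarrow 0$. So the r.h.s. converges in $L^2$, and $\chi_0L=D\chi_0L_0$ with the bounded operator $D=\Phi^*(\one-G(\,\cdot+\imath 0)V)^{-1}\Phi$. Apply this to $e^{-\imath sH_0}\psi$ and translate time by $s$. As $D$ commutes with time translations, the result is
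\begin{equation}
\label{eq-LW}
\chi_s\,L\,W(s)\;=\;D\,\chi_s\,L_0\;,\qquad s\in\RM\;.
\end{equation}
Because $W(s)$ is unitary, $\|\chi_sL\|\leq\|D\|\,\|L_0\|$ for all $s$. Hence $L$ is also bounded.

Next, integrating $\partial_tW(t)=\imath\,e^{\imath tH}\Pi^*V\Pi\,e^{-\imath tH_0}$ yields
$$
W(t)-W(s)\;=\;\imath\,L^*V(\chi_s-\chi_t)L_0\;.
$$
The projections $\chi_t$ converge strongly as $t\to\pm\infty$, and hence so do both $W(t)$ and $W(t)^*$. The limits $W_\pm$ are therefore unitary, and $W_+^*-W_-^*=-\imath L_0^*VL$. Letting $s\to-\infty$ in \eqref{eq-LW} gives $LW_-=DL_0$, so that
$$
S-\one\;=\;(W_+^*-W_-^*)\,W_-\;=\;-\imath\,L_0^*\,VD\,L_0\;.
$$
By \eqref{eq-L0} and $V(\one-GV)^{-1}=(\one-VG)^{-1}V$, this is \eqref{eq-onshell} with \eqref{eq-S}.
\hfill$\Box$

\subsection{The scattering matrix as a Cayley transform}

\begin{proposi}
\label{prop-Cayley}
The operator $K_E=\beta_E\,(\one-V\alpha_E)^{-1}V\,\beta_E$ is self-adjoint, bounded uniformly in $E$, and vanishes at $E=E_\pm$. Moreover,
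\begin{equation}
\label{eq-Cayley}
\So_E\;=\;(\one+\imath K_E)^{-1}(\one-\imath K_E)\;.
\end{equation}
In particular, $\So_E$ is unitary.
\end{proposi}

\noindent{\bf Proof.} The index $E$ is dropped. The series $R=(\one-V\alpha)^{-1}V=\sum_{n\geq 0}(V\alpha)^nV$ converges uniformly in $E$ and has self-adjoint terms. With \eqref{eq-edges}, this proves the first sentence. The operator $Q=(\one-VG(E+\imath 0))^{-1}V$ satisfies $(\one-V\alpha+\imath V\beta^2)Q=V$, and thus $Q+\imath R\beta^2Q=R$. Multiplying by $\beta$ on both sides gives $(\one+\imath K)\,\beta Q\beta=K$. Now insert this in $\So=\one-2\imath\,\beta Q\beta$.
\hfill$\Box$

\section{Covariant surface perturbations}
\label{sec-covariant}

\subsection{Derivatives in the trace norm}

The bounded measurable covariant families on $\ell^2(\Lambda)$ form an algebra $\Nn$ on which $\Tt_1$ is a finite trace. Let $L^1(\Nn)$ be its completion in the trace norm $\|O\|_1=\Tt_1(|O|)$, and recall that $|\Tt_1(O)|\leq\|O\|_1$ and $\|AOB\|_1\leq\|A\|\,\|O\|_1\|B\|$. Energy derivatives are taken in this space, because $\partial_EG(E+\imath 0)$ is in general unbounded due to the van Hove singularities.

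Call a path $E\in[E_-,E_+]\mapsto A_E\in\Nn$ {\em regular} if it is bounded in operator norm and, as a path in $L^1(\Nn)$, absolutely continuous and almost everywhere differentiable. Its derivative $A'$ is then integrable. The multiplication by a function $a(k_1)$ has trace norm $\int dk_1\,|a|$. Hence $\alpha$ and $\beta$ are regular by (R) and Fubini's theorem.

Products and uniformly bounded inverses of regular paths are regular, with the usual formulas for the derivatives. This follows from
$$
A_FB_F-A_EB_E=(A_F-A_E)B_F+A_E(B_F-B_E)\;,
$$
$$
A_F^{-1}-A_E^{-1}=-A_F^{-1}(A_F-A_E)A_E^{-1}\;,
$$
and from the following observation: if $B$ is bounded and continuous in trace norm, then $YB_E$ and $B_EY$ are continuous in trace norm for each $Y\in L^1(\Nn)$. The latter is clear for $Y\in\Nn$ and extends by density.

\subsection{Proof of Theorem~\ref{theo-main}}

The operators $H_0$, $\alpha_E$ and $\beta_E$ commute with the translations along $\Lambda$. Hence $W_\pm$, $S$, $\Psur$, $K_E$ and $\So_E$ inherit the covariance of $V$. By Proposition~\ref{prop-wave}, $\Psur=0$, so the l.h.s. of \eqref{eq-main} vanishes.

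By Proposition~\ref{prop-Cayley} and the rules above, $K$ and $\So=2(\one+\imath K)^{-1}-\one$ are regular. The integral in \eqref{eq-main} thus converges absolutely. From $\So{}'=-2\imath(\one+\imath K)^{-1}K'(\one+\imath K)^{-1}$ and the cyclicity of the trace,
$$
\Tt_1\bigl(\So{}^*\,\So{}'\bigr)\;=\;-2\imath\;\Tt_1\bigl((\one+K^2)^{-1}K'\bigr)\;.
$$
Cyclicity and $K_{E_\pm}=0$ also give, for every $n\geq 0$,
$$
\int_{E_-}^{E_+}dE\;\Tt_1(K^nK')\;=\;\frac{\Tt_1(K_{E_+}^{n+1})-\Tt_1(K_{E_-}^{n+1})}{n+1}\;=\;0\;.
$$
The spectra of all $K_E$ lie in one compact interval, on which $(1+x^2)^{-1}$ is a uniform limit of polynomials. As $\int dE\,\|K'\|_1<\infty$, the r.h.s. of \eqref{eq-main} vanishes too.
\hfill$\Box$

\vspace{.2cm}

\noindent{\bf Remark} If the r.h.s. of \eqref{eq-main} is read as a pairing with a $K_1$-class, as in \cite{SB}, no differentiation is needed. Replacing $K_E$ by $sK_E$ in \eqref{eq-Cayley}, with $s\in[0,1]$, contracts the loop $E\mapsto\So_E$ to the constant loop $\one$.
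\hfill$\diamond$

\section{Band functions with degenerate fibers}
\label{sec-degenerate}

\subsection{Regularity without the Morse property}

The next result completes the proof of Theorem~\ref{theo-main} for those $H_0$ which are not covered by Proposition~\ref{prop-Morse}. It rests on two general facts of real analytic geometry.

\begin{itemize}
\item[(a)] If $f(x,y)$ is globally subanalytic and integrable in $y$ for each $x$, then $\int dy\,f(x,y)$ is a polynomial in globally subanalytic functions of $x$ and their logarithms (\cite{CLR}, \cite[Theorem~1.3]{CM}). It is hence definable in the structure $\RM_{\rm an,exp}$, which is o-minimal \cite{DMM}.

\item[(b)] Let $f(x,t)$ be a real function definable in $\RM_{\rm an,exp}$, with $t$ in an interval. Then there is an $N$ such that, for each $x$, removing finitely many points cuts the interval into at most $N$ pieces on which $f(x,\,\cdot\,)$ is $C^1$ and monotone. Pointwise limits in one variable and square roots of definable functions are definable \cite[Chapters~1, 3 and~7]{vdD}.
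\end{itemize}

\begin{proposi}
\label{prop-general}
For every real analytic $\Ee$, the bound $M<\infty$ implies {\rm (R)}.
\end{proposi}

\noindent{\bf Proof.} Parametrize $\TM^d$ by a cube. By (a), the real and imaginary parts of $g(k_1,E+\imath\epsilon)$ are definable functions of $(k_1,E,\epsilon)$ for $\epsilon>0$. They are bounded, so by (b) their limits as $\epsilon\downarrow 0$ exist everywhere, and $\alpha$ and $\beta$ are definable. Again by (b), $\alpha$ and $\beta$ are $C^1$ and monotone in $E$ on at most $N$ pieces, with $N$ independent of $k_1$. As they are bounded, it only remains to prove their continuity in $E$.

This is Lindel\"of's argument. Fix $k_1$ and $E$, and let $g_+$ and $g_-$ be the right and left limits at $E$ of the boundary function. The bounded holomorphic function $g(k_1,\,\cdot\,)$ is the Poisson integral of its boundary values, so that
$$
\lim_{s\downarrow 0}\;g(k_1,E+sz)\;=\;g_++(g_--g_+)\,\frac{\arg z}{\pi}\;,\qquad\Im m\,z>0\;.
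$$
A bounded limit of holomorphic functions is holomorphic, which forces $g_+=g_-$. The choice $z=\imath$ shows that this common value is $g(k_1,E+\imath 0)$.
\hfill$\Box$

\subsection{An example with $M=\infty$}

Let $d_1=1$ and $d_2=3$, and set
$$
\Ee=c+(h-u)^2\;,\qquad c=60\cos k_1\;,\qquad u=4\cos k_1\;,\qquad h=\sum_{j=1}^3\cos k_2(j)\;.
$$
The derivative of $\Ee$ with respect to $\cos k_1$ is $60-8(h-u)\geq 4$. All critical points therefore have $k_1\in\{0,\pi\}$, where $|h-u|\geq 1$, and so lie over the critical points of $h$. They are non-degenerate, with one local minimum and one local maximum. Thus $H_0$ has finite range and meets the standing assumptions of \cite{BS} and \cite[Section~2]{SB}.

Let $\gamma(\zeta)=\int dk_2\,(\zeta-h)^{-1}$. Proposition~\ref{prop-Morse} applied to $h$ shows that $\gamma$ is bounded and continuous up to the real axis from either side. By \eqref{eq-lower}, the density $\rho_h$ of $h$ is positive on $(-3,3)$. For $w$ in the open first quadrant, partial fractions give
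\begin{equation}
\label{eq-example}
g(k_1,c+w^2)\;=\;\frac{\gamma(u+w)-\gamma(u-w)}{2w}\;.
\end{equation}
If $|u|<3$, then $w\,g\to-\imath\pi\rho_h(u)\neq 0$ as $w\to 0$. Hence $M=\infty$.

Now let $V=\lambda\,\one$ with $0<\lambda<3/\sup|\gamma|$. For each $k_1$ this is a rank one perturbation of the fiber $H_0(k_1)$ of $H_0$. Its scattering matrix is $\overline{\Delta}/\Delta$ with $\Delta(E)=1-\lambda\,g(k_1,E+\imath 0)$. Suppose $|u|\neq 3$. By \eqref{eq-example}, $\Im m\,\Delta>0$ inside the band of $H_0(k_1)$, and $\Delta>0$ at and above the upper edge, where $w\geq 3$. Below the band $\Delta\geq 1$, and for $|u|>3$ this also holds at the lower edge. For $|u|<3$, $\Delta$ diverges at the lower edge, and its argument tends to $\frac{\pi}{2}$ from inside the band.

It follows that the perturbed Green function $g/(1-\lambda g)$ has finite boundary values everywhere. The perturbed fibers thus have no singular spectrum, and $\Psur=0$ by the completeness of the wave operators for rank one perturbations \cite{Yaf}. On the other hand, let the r.h.s. of \eqref{eq-main} be evaluated fiber by fiber, as is done for constant potentials in \cite[Section~2]{SB}. Each fiber contributes $\frac1\pi$ times the increase of $\arg\Delta$ across its band, which is $-\frac12$ for $|u|<3$ and $0$ for $|u|>3$. The total is $-\frac12$ times the measure of $\{|\cos k_1|<\frac34\}$. Hence \eqref{eq-main} fails for this $H_0$, however small $\lambda>0$ is.

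\end{document}
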